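# Anomalous Scaling and the Finite-Core Transition in Enhanced Redirection Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the large-$N$ structure of networks grown by enhanced redirection, where a link is redirected to a parent of degree $b$ with probability $1-b^{-\lambda}$. We prove that: (i) every non-leaf becomes a macrohub, and the degree fractions of the macrohubs sum to one; (ii) below a threshold $\lambda_c$, the number of nodes of degree $k\ge2$ obeys $N_k/N^{\nu-1}\to c_kW$ almost surely and in mean, with a single random amplitude $W$ and deterministic $c_k\sim k^{-\nu}$; (iii) the exponent $\nu$ solves an exact equation and has an essential singularity at $\lambda=0$; and (iv) the number of non-leaves stays finite with probability one if and only if $\lambda\ge\lambda_c$, where $1.64<\lambda_c<1.71$. The last result corrects the value $\lambda_c=2$ inferred from simulations.

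---

Preferential attachment [1] requires each new node to know all the degrees in a network. Redirection produces the same kind of growth from local information [2]. Gabel, Krapivsky and Redner [3,4] discovered that the outcome changes drastically if the redirection probability tends to one with the degree of the parent. They found macrohubs, whose degrees are proportional to the network size $N$, together with large fluctuations between realizations and the scaling $N_k\sim N^{\nu-1}k^{-\nu}$ with $1<\nu<2$. In those works the $N$ dependence is an ansatz drawn from simulations, and $\nu$ is fitted. Simulations also suggested that nodes of degree 2 disappear at $\lambda=2$.

The obstacle to a theory is that the equation for the degree distribution involves pair correlations, which involve triples, and so on. The related model of isotropic redirection [5] has the same difficulty. There macrohubs are known to exist [6], but the best bounds only place the number of non-leaves between $N^{0.43}$ and $N^{0.64}$ [7]. Hartle, Krapivsky, Redner and Zhang [8] obtained exponents from a scaling ansatz, after modifying that rule to remove the correlations. Here we treat enhanced redirection with all correlations retained.

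The model is the principal one of Ref. [3]. Growth starts from a root of degree 2 that is its own parent. Each new node picks a uniformly random target. If the parent of the target has degree $b$, the new node links

(a) to the target, with probability $b^{-\lambda}$;

(b) to the parent of the target, otherwise.

The non-leaves form the *core*, of size $\mathcal C=N-N_1$. We prove that there is a number $\lambda_c\in(1.64,1.71)$ for which the following statements hold.

- **Macrohubs.** For every $\lambda>0$, almost surely (a.s.), each degree satisfies $k_v/N\to x_v$. The limit is positive for every node that ever joins the core, and $\sum_vx_v=1$.

- **Lack of self averaging.** For $\lambda<\lambda_c$ there is an exponent $\theta=\nu-1$, given by Eq. (12), with $\max(0,1-\lambda)<\theta<1$. For $k\ge2$,
$$\mathcal C/N^\theta\to W,\qquad N_k/N^\theta\to c_kW\qquad\text{a.s. and in }L^1.\tag{1}$$
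The random variable $W$ is unbounded, and is a.s. positive exactly when the core grows indefinitely. This event has positive probability, and has probability one for $\lambda\le1$.

- **Degree distribution.** The $c_k$ are deterministic, positive, and sum to one. There is a constant $\gamma>0$ such that
$$k^\nu c_k\to\theta\gamma\quad(k\to\infty),\qquad \xi^\theta\,\#\{v:x_v\ge\xi\}\to\gamma W\quad(\xi\to0),\tag{2}$$
the second limit holding in probability. As $\lambda\to0$,
$$2-\nu=\big[(1+o(1))\,\lambda\ln(1/\lambda)\big]^{1/\lambda}.\tag{3}$$

- **Transition.** The core is a.s. finite if and only if $\lambda\ge\lambda_c$.

The continuous-time embedding that we use is standard for growing trees [9], and so is regeneration at an atom of a type space [10]. The new step is to find such an atom in this model and to control the descendants between regenerations. Below, $B$ denotes a finite constant that may change from line to line.

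***Free Nodes:*** Let every node be targeted at rate 1. Then $N(t)$ is a Yule process, independent of the sequence of networks, and $e^{-t}N(t)\to\mathcal E>0$ a.s. Put $q_k=k^{-\lambda}$ and $a_k=(k-1)(1-q_k)$. A node of degree $k$ whose parent has degree $b$ gains children at rate
$$a_k+q_b.\tag{4}$$
We call the direct attachments, described by the second term, *hits*.

The rate (4) does not involve the degrees of descendants, so the network can be built one generation at a time. Given the whole degree path $k(t)$ of a node, its children receive independent Poisson processes of hits, of intensity $q_{k(t)}$, from their births onward.

A node $v$ joins the core at its first hit, at time $\tau_v$. Its *type* $A_v$ is the set of all its hit times, measured from $\tau_v$. Given $A_v=A$, the subtree of $v$ has a law $P_A$ and is independent of the earlier generations and of the other branches. Under $P_A$, the degree of the top node starts at $k(0)=2$. It jumps at rate $a_k$, and also at each nonzero point of $A$. A node that is hit exactly once in its life is *free*, and we denote its type by $\circ$.

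We need three facts about $P_A$ for finite $A$.

First, let $T_j$ be the time at which the degree reaches $j$, and let $D_j=T_{j+1}-T_j$. With independent unit exponentials $E_j$,
$$D_j\le E_j/a_j,\quad\text{with equality if }T_j\ge\max A.\tag{5}$$
Since $\sum q_j/a_j<\infty$, each moment of $H=\int_0^\infty q_{k(t)}dt$ is bounded uniformly in $A$. Hence all types are a.s. finite. The series $\sum(1/a_j-1/j)$ and $\sum(E_j-1)/a_j$ converge, and thus so does $T_j-\ln j$. Therefore $e^{-t}k(t)\to Y\in(0,\infty)$ a.s.

Second, each proper descendant of the top node creates another at rate 1. These descendants thus form $|A|$ Yule processes, started at the points of $A$. By Doob's inequality, $S=\sup_te^{-t}k(t)$ obeys
$$E_AS^n\le B_n|A|^n.\tag{6}$$

Third, let $\Pi_s$ be the set of hits on a given child after time $s$, measured from $s$. Condition on the degree path up to $s$. The future path dominates that of a free node. Hence $\Pi_s$ is stochastically contained in one fixed finite random set $\Pi^\circ$, whose size has all moments. If $k(s)=j$, then (5) shows that $\Pi_s$ is empty with conditional probability at least
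$$p_j=\prod_{i\ge j}\frac{a_i}{a_i+q_i}\ge p_2>0.\tag{7}$$

The root fits into this scheme exactly. Condition $P_\circ$ on the event that the first child is never hit, which has probability $p_2$. This weights the degree path by $e^{-\sum q_jD_j}$, and so changes the rates $a_j$ into $a_j+q_j$. These are the rates of the root, with the unhit child standing for the self loop. Almost sure and $L^1$ limits under $P_\circ$ therefore carry over to the original network.

The *clan* of a free node consists of that node and all core nodes reached from it by descending through non-free nodes only. The *offspring* of the clan are the free children of its members. Clans, timed from their founders, are independent and identically distributed. The free nodes thus form a single-type Crump–Mode–Jagers branching process.

To describe it, sum over the children of the top node that ever join the core:
$$Q_zf(A)=E_A\sum_ve^{-z\tau_v}f(A_v)=E_A\int_0^\infty e^{-zs}q_{k(s)}L(s)\,f(\{0\}\cup\Pi_s)\,ds.\tag{8}$$
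Here $L(s)=\sum_{j=2}^{k(s)}\exp(-\int_{T_j}^sq_{k(u)}du)\le k(s)-1$ is the mean number of leaf children, given the path. Split off the free children by writing $Q_zf=s_zf(\circ)+R_zf$, and set
$$G_z=\sum_{n\ge0}R_z^ns_z,\qquad m(z)=G_z(\circ).\tag{9}$$
Then $m(z)$ is the mean of $\sum e^{-z\tau}$ over the offspring of a clan.

Let $z_0=\max(0,1-\lambda)$, $V(A)=|A|$, and $\|f\|=\sup|f|/V$.

**Lemma.** *If $z>z_0$ and $m(z)<\infty$, then $R_{z'}$ has spectral radius less than one in this norm for all $z'$ near $z$.*

*Proof.* Drop the subscript $z$ and put $M=Q1$. Since $q_kL\le k^{1-\lambda}\le Se^{z_0s}$, the facts above give
$$M\le BV,\qquad s\ge p_2M,\qquad Q(V^2)\le BM.\tag{10}$$

Let $\Gamma_n$ be the set of types with at most $n$ points, all in $[0,n]$. As reference measure on types, take a unit mass at $\circ$ plus Lebesgue measure on the ordered nonzero points $t_i$. The density of $Q(A,\cdot)$ is obtained from (8) by replacing $f$ with $\exp(-\int_s^\infty q_{k(u)}du)\prod_iq_{k(s+t_i)}$. This density is at most $M(A)$. For $A=\circ$ it is bounded away from zero on $\Gamma_n$, where the product is at least $q_{k(s+n)}^{\,n}$.

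Domination by $\Pi^\circ$ gives $Q(V1_{\Gamma_n^c})\le\eta M$ for any $\eta>0$, once $n$ is large. Consequently, for $f\ge0$,
$$Qf\le M\,\big[B_\eta\,Qf(\circ)+\eta\|f\|\big].\tag{11}$$

Let $G^{(n)}$ be the partial sums of $G$. Apply (11), with $\eta\|M\|=\frac12$, to the function that equals 1 at $\circ$ and $G^{(n)}$ elsewhere. This yields
$$\|G^{(n+1)}\|\le Bm(z)+\tfrac12\big(1+\|G^{(n)}\|\big),$$
so $G\le BV$. By (10), $RG\le Bs$. As $G=s+RG$, it follows that $RG\le\rho G$ for some $\rho<1$. Also $RV\le Bs\le BG$, whence $R^{n+1}V\le B\rho^nV$.

Finally, $\|R_z-R_{z'}\|\le B\int|e^{-zs}-e^{-z's}|e^{z_0s}ds\to0$ as $z'\to z$, and the spectral radius is upper semicontinuous. ∎

***Macrohubs:*** Every core node has $k_v/N\to x_v=e^{-\tau_v}Y_v/\mathcal E>0$. It remains to show that no mass escapes to late nodes.

Under $P_\circ$, the sum $\sum_v(k_v-1)$ counts the proper descendants of the top node and has mean $e^t$. Keeping only the free nodes and using Fatou's lemma gives $E_\circ Y\sum_{n\ge0}m(1)^n\le1$. Hence $m(1)<1$. The Lemma and (6) now give
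$$E_\circ\sum_ve^{-\tau_v}S_v\le B\sum_{n\ge0}m(1)^n\sum_{i\ge0}R_1^iV(\circ)<\infty.$$
By dominated convergence, we may pass to the limit term by term in the identity $\sum_ve^{-t}(k_v-1)=e^{-t}N$. This proves $\sum_vx_v=1$.

***Non Self Averaging:*** Given the history up to its first hit, a node is free with probability at least $p_2$. By Lévy's zero–one law, the core is a.s. infinite exactly when there are infinitely many free nodes. For $\lambda>1$ we have $z_0=0$, and the Galton–Watson criterion says that this event has positive probability exactly when $m(0)>1$.

For $\lambda\le1$, condition on the degree path of the top node. The child born at $T_j$ is free and joins the core before $T_j+1$ with probability at least $e^{-H}q_{k(T_j+1)}$. This is of order $j^{-\lambda}$, while $e^{-z_0T_j}$ is of order $j^{\lambda-1}$. By the Borel–Cantelli lemma the core is a.s. infinite. Moreover $m(z_0)=\infty$.

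In both cases, an infinite core is possible exactly when $m(z_0)>1$. We assume this until the last section, where we show that it is equivalent to $\lambda<\lambda_c$.

Let $\theta=\inf\{z>z_0:m(z)\le1\}$. Monotone convergence gives $\theta>z_0$ and $m(\theta)\le1$. By the Lemma, $m$ is finite, and hence continuous, near $\theta$. Thus $\theta=\nu-1$ is the unique root of
$$\sum_{n\ge0}R_\theta^ns_\theta(\circ)=1.\tag{12}$$
The series converges geometrically, and $\theta<1$ because $m(1)<1$.

We use the following classical theorem [11,12]. Consider a Crump–Mode–Jagers process with nonlattice birth intensity, offspring birth ages $\sigma_i$, and $m(\theta)=1$ for some $\theta>0$. Let the life of each individual determine a nonnegative càdlàg function $\chi(t)$, vanishing for $t<0$. Suppose that $m(z)$ and $E\sup_te^{-zt}\chi(t)$ are finite for some $z<\theta$, and that $X=\sum_ie^{-\theta\sigma_i}$ obeys $EX\ln^+X<\infty$. Then
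$$e^{-\theta t}\sum_x\chi_x(t-\tau_x)\to Z\int_0^\infty e^{-\theta u}E\chi(u)\,du\qquad\text{a.s. and in }L^1,\tag{13}$$
where $Z$ does not depend on $\chi$ and is a.s. positive exactly on survival.

Our birth intensity has a density, by (8). To check the moment condition, let $U_n(A)$ be the second moment under $P_A$ of the part of $X$ that comes from the first $n$ generations. Given the top degree path, different children contribute independently. The conditional mean is at most $B(1+H)S$, because $G_\theta\le BV$. The conditional variance has mean at most $s_\theta+R_\theta U_n$. Hence $U_{n+1}\le BV^2+R_\theta U_n$, and (10) and the Lemma give $EX^2<\infty$.

Now let $\chi(t)$ count the members of a clan that have degree at least $k$ at time $t$. For $z$ slightly below $\theta$, we have $E\sup_te^{-zt}\chi(t)\le\sum_nR_z^n1(\circ)<\infty$. Let $\pi$ be the probability measure on types proportional to $\sum_nR_\theta^n(\circ,\cdot)$, which has $E_\pi|A|<\infty$. Then (13) gives $e^{-\theta t}\mathcal C\to\widehat W$, a positive multiple of $Z$, and $e^{-\theta t}N_k\to c_k\widehat W$, with
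$$c_k=E_\pi\big[e^{-\theta T_k}-e^{-\theta T_{k+1}}\big].\tag{14}$$
This proves the almost sure limits (1), with $W=\widehat W\mathcal E^{-\theta}$. In particular $N_k/\mathcal C\to c_k$ whenever the core is infinite, which explains the self averaging of these ratios observed in [3].

For convergence in mean at a fixed size $n$, take $t=\ln n$. The event $N(t)\ge n$ has probability at least $1/e$ and is independent of the sequence of networks. On this event, the core at size $n$ is no larger than the core at time $t$. Uniform integrability therefore passes from $e^{-\theta t}\mathcal C$ to $\mathcal C/N^\theta$, and hence to $N_k/N^\theta$.

To see that $W$ is unbounded, restart the growth from the network in which the root has $j$ children with one leaf each. This network occurs with positive probability. Each of the $j$ children escapes further hits with probability at least $p_2$, and its subtree then has law $P_\circ$. So $E\widehat W\ge jp_2E_\circ\widehat W$, while $E\mathcal E^\theta\le(2j+1)^\theta$. Since $\theta<1$ and $j$ is arbitrary, no constant can bound $W$.

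***Degree Distribution:*** The $c_k$ in (14) are positive and sum to one. By (5), and because $E_k$ is independent of $T_k$,
$$0\le\frac{\theta}{\theta+a_k}E_\pi e^{-\theta T_k}-c_k\le\frac\theta{a_k}E_\pi\big[e^{-\theta T_k};\,T_k<\max A\big].$$
Now $ke^{-T_k}\to Y$ and $ke^{-T_k}\le S$. Dominated convergence gives the first limit in (2), with $\gamma=E_\pi Y^\theta$.

For the second limit, let $J(t)=\#\{v:\tau_v-\ln Y_v\le t\}$. First replace each $Y_v$ by $\min(Y_v,n)$. After a time shift of $\ln n$, Eq. (13) applies, and the truncated count times $e^{-\theta t}$ tends to $\widehat W\,E_\pi\min(Y,n)^\theta$.

The mean number of free nodes with $\tau_x\le u$ is at most $Be^{\theta u}$. The truncation therefore removes at most $Be^{\theta t}E_\pi[Y^\theta;Y>n]$ nodes on average. Letting $n\to\infty$ shows that $e^{-\theta t}J(t)\to\gamma\widehat W$ in probability. As $J$ is monotone, the convergence is uniform over bounded shifts of $t$, so we may set $t=-\ln(\xi\mathcal E)$. This completes (2). It also justifies the estimate of Ref. [4] that the $r$th largest hub has degree of order $Nr^{-1/\theta}$, and identifies the amplitude as $(\gamma W)^{1/\theta}$.

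We derive (3) from two exact sum rules. Let $\lambda<1$. Equation (12) implies $\pi Q_\theta=\pi$. By (8), $\pi$ is therefore a mixture of Poisson types with intensities $\epsilon(t)\le q_2$. Given $\epsilon$, the degree jumps at rate $a_k+\epsilon(t)$. Put
$$h(t)=E_\pi\big[(k(t)-1)q_{k(t)}-\epsilon(t)\big],\qquad\Psi(z)=\int_0^\infty e^{-zt}h(t)\,dt.$$
Then
$$\Psi(\theta)=1,\qquad\Psi(1)=1-E_\pi Y.\tag{15}$$
The first rule is $\pi Q_\theta=\pi$ applied to the function $\sum_{t\in A}e^{-\theta t}$. The second follows by integrating $\frac d{dt}E_\pi[e^{-t}(k-1)]=-e^{-t}h(t)$.

The jump rate lies between $a_k$ and $k$, so
$$(2q_3-q_2)(1-e^{-a_2t})\le h(t)\le2e^{(1-\lambda)t}.$$
The mean value theorem applied to (15) gives, for small $\lambda$ and an absolute constant $B$,
$$\frac{\lambda(1-\theta)}B\le E_\pi Y\le\frac{2(1-\theta)}{(\lambda-1+\theta)^2}.\tag{16}$$

By monotone coupling, $E_\pi Y$ lies between its values for the constant intensities $\epsilon=0$ and $\epsilon=1$. These are
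$$\lim_{j\to\infty}j\,Ee^{-T_j}=2\prod_{i\ge2}\frac{1+1/i}{1+1/(a_i+\epsilon)}.$$
For $i<1/\lambda$ we have $a_i\ge\frac14\lambda i\ln i$. By dominated convergence in the variable $\lambda i$, these factors contribute $o(1/\lambda)$ to the logarithm.

For $i\ge1/\lambda$ we have $a_i\ge i\lambda\ln(1/\lambda)/B$. The logarithm of the $i$th factor is $-1/[(i-1)(i^\lambda-1)]+O(a_i^{-2})$, and the errors sum to $o(1/\lambda)$. Hence
$$\ln E_\pi Y=-\int_{1/\lambda}^\infty\frac{dx}{x(x^\lambda-1)}+o(1/\lambda)=\frac{\ln(1-\lambda^\lambda)+o(1)}\lambda.$$
The left inequality in (16) now gives $1-\theta=o(\lambda)$. The two inequalities then show that $1-\theta$ and $E_\pi Y$ agree up to powers of $\lambda$. This proves (3).

***Transition:*** Let $\lambda>1$ and $z=0$. It is now convenient to label a core node by the degree path $\kappa$ of its parent, seen from the first hit, with $\kappa\equiv\infty$ describing a free node. Let $E^\kappa$ refer to the path that starts at 2 and jumps at rate $a_k+q_{\kappa(t)}$. Define
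$$Kf(\kappa)=E^\kappa\,\Phi f,\qquad\Phi f=\int_0^\infty q_{k(s)}L(s)\,f\big(k(s+\cdot)\big)\,ds.\tag{17}$$
Then $K^n1(\infty)$ is the mean number of core nodes $n$ generations below a free node.

The child born at $T_j$ is never hit with probability $E^\kappa\exp(-\sum_{i\ge j}q_iD_i)$. The jump rate lies between $a_i$ and $a_i+q_2$, so $\mu_-\le K1\le\mu_+$, where
$$\mu_\pm=\sum_{j\ge2}\Big[1-\prod_{i\ge j}\frac{w_i^\pm}{1+w_i^\pm}\Big],\qquad w_i^+=(i-1)(i^\lambda-1),\quad w_i^-=w_i^++(i/2)^\lambda.$$
Both bounds are continuous and decreasing in $\lambda$. If $\mu_+<1$, the core is finite.

For a converse, fix from now on
$$f(\kappa)=E\big[1_{A=\circ}+G_0(A)1_{A\ne\circ}\big],$$
where $A$ is the type of a node with label $\kappa$. This counts the first free nodes along the lines of descent, starting with the node itself. Since $Kf(\kappa)=EG_0(A)$,
$$Kf=f+\big(m(0)-1\big)e^{-\int q_\kappa},\qquad f\ge e^{-\int q_\kappa}.\tag{18}$$
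If $m(0)\le1$, then (7) and (18) give $p_2\mu_-^n\le K^nf(\infty)\le1$ for all $n$. Hence $\mu_->1$ implies $m(0)>1$.

Truncating the sum and the products in $\mu_\pm$ at $n$ gives an increasing sequence, with $\mu^{(1)}=0$ and
$$\mu^{(n)}=\mu^{(n-1)}+\frac{n-1-\mu^{(n-1)}}{1+w_n}.$$
Its first terms are:

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|
| $\mu_-^{(n)}$, $\lambda=1.64$ | .2429 | .3774 | .4641 | .5256 | .5719 | .6084 | .6381 | .6627 | .6836 |
| $\mu_+^{(n)}$, $\lambda=1.71$ | .3057 | .4458 | .5306 | .5888 | .6316 | .6647 | .6911 | .7129 | .7312 |

For $\lambda\ge3/2$, the $n$th increment of $\mu_+$ is at most $n^{-\lambda}$. This is an equality for $n=2$, and for $n\ge3$ it follows from $n^\lambda\mu_+^{(n-1)}\ge(n/2)^\lambda\ge n-2$. Thus
$$\mu_+(1.71)<0.732+\int_{10.5}^\infty x^{-1.71}dx<0.998.$$
If $\mu_-(1.64)\le1$, its increments for $n\ge11$ would be at least
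$$\frac{n-2}{n-2/3}\,n^{-1.64}\ge\Big(1-\frac{3}{2n}\Big)n^{-1.64}.$$
These sum to more than $0.346-0.020$. Together with $\mu_-^{(10)}>0.683$, this is a contradiction. So $m(0)>1$ for $\lambda\le1.64$, and the core is finite for $\lambda\ge1.71$.

It remains to show that the behavior changes only once in $[1.64,1.71]$. This needs proof, because weaker hits also slow a node's growth and expose its leaves for longer. We claim that for $\lambda<\lambda'$ in this interval, with $f$ defined at $\lambda$,
$$K_{\lambda'}f\le K_\lambda f-0.03\,(\lambda'-\lambda).\tag{19}$$
Each bound below uses the least favorable end of the interval. The bounds therefore remain valid when the degree path and the hits on the children are given different parameters.

We have $q_2/a_2<0.5$, $q_3/a_3<0.1$, and $q_i/a_i\le1/[2i(i-1)]$ for $i\ge4$. With the bound on the increments, this gives
$$1-p_j\le\frac1{2(j-1)},\qquad\mu_+\le\zeta(1.64)-1<1.185.\tag{20}$$
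The child born at $T_j$ is hit with probability at most $1-p_j$, and is hit twice with probability at most $(1-p_j)^2$. So $Q_01<1.185$ and $R_01\le\zeta(2)/4<0.412$. Thus $F=\max(1,\sup G_0)$ is finite and obeys $F\le1.185+0.412(F-1)$. Hence $f\le F<1.32$.

To prove (19), we change the parameter first in the law of the path and then in $\Phi$.

*Step 1: the law of the path.* The $\lambda$ derivative of the jump rate at degree $i$ is $(i-1)q_i\ln i-q_\kappa\ln\kappa$. Its modulus is at most the larger of the two terms. After division by $a_i$, this is at most $0.328$, $0.218$, $0.160$, $0.124$ for $i=2,3,4,5$. For $i\ge6$ it is at most $0.61/(i-1)$, because $x^{-0.64}\ln x\le1/(0.64e)$.

The Fisher information of the first $n$ jumps is the mean sum of the squared logarithmic derivatives of their rates. It is therefore less than $0.197+0.083<0.53^2$. Integrating in the parameter and letting $n\to\infty$, the two path laws satisfy
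$$\big\|\sqrt{dP}-\sqrt{dP'}\big\|_2\le\tfrac12(0.53)(\lambda'-\lambda).$$

Under either law, (5) gives $\Phi f\le1.32\sum_iv_iE_i$, with $v_i=1/(i^{1.64}-1)$. Here $\sum v_i<1.41$ and $\sum v_i^2<0.30$, so $\sum v_iE_i$ has $L^2$ norm below $1.52$. By the Cauchy–Schwarz inequality, the mean of $\Phi f$ changes by at most
$$1.32\times1.52\times0.53\,(\lambda'-\lambda)<1.07\,(\lambda'-\lambda).$$

*Step 2: the functional $\Phi$.* Write $f_s=f(k(s+\cdot))$. Differentiating (17) at fixed path and fixed $f$, and exchanging the order of integration, gives
$$\partial_\lambda\Phi f=-\int_0^\infty q_{k(s)}L(s)\ln k(s)\,(f_s-\tilde f_s)\,ds,\qquad\tilde f_s=\int_s^\infty q_{k(u)}e^{-\int_s^uq_k}f_u\,du.$$
Given the past and $k(s)=i$, the mean of $f_s-\tilde f_s$ is at least $p_i-1.32(1-p_i)\ge1-1.16/(i-1)$. Let $g_i$ be the mean number of children first hit while the degree is $i$. Then
$$E^\kappa\partial_\lambda\Phi f\le-\sum_{i\ge2}g_i\ln i\,\Big(1-\frac{1.16}{i-1}\Big).$$

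Since $g_2<1/3$, the term $i=2$ adds less than $0.04$. For $i\ge3$, Eq. (20) shows that on average at least $i-2.19$ leaves are present on reaching degree $i$. Each is hit before the next jump with probability at least $q_i/(q_i+a_i+q_2)\ge i^{-1.71}/(i-\frac23)$. Moreover
$$\frac{(i-2.19)(i-2.16)}{(i-2/3)(i-1)}\ge1-\frac3i.$$
The terms $i\ge3$ therefore subtract at least
$$\sum_{i\ge3}\Big(1-\frac3i\Big)i^{-1.71}\ln i>0.25+0.89,$$
where the two numbers bound the terms $i\le10$ and the integral from 11 to infinity. As $1.07+0.04-1.14=-0.03$, this proves (19).

Suppose now that $m(0)\le1$ at $\lambda$. By (18) and (19), $f$ is bounded away from zero and $K_{\lambda'}f\le(1-\delta)f$ for some $\delta>0$. The mean core size is then finite at every $\lambda'>\lambda$. So there is a single threshold, $\lambda_c=\inf\{\lambda>1:m(0)\le1\}$. Continuity of $\mu_+$ gives $\lambda_c<1.71$.

Finally, suppose that $m(0)>1$ at $\lambda_c$. By (18), the bounded function $f^*=Kf$ obeys $Kf^*\ge f^*+(m(0)-1)p_2\mu_-$. Steps 1 and 2, applied to an arbitrary bounded function, show that $K_\lambda$ is continuous in the supremum operator norm. Thus $K_{\lambda'}f^*\ge f^*$ for some $\lambda'>\lambda_c$, contradicting the finiteness of the mean core size there. The core is therefore finite at $\lambda_c$, and in particular $\lambda_c>1.64$. This completes the proof of all four statements.

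To conclude, the nodes that are hit only once cut an enhanced redirection network into independent pieces. This proves the scaling proposed in [3] for individual realizations, and shows that one random number governs the core size, every $N_k$, and the hub sizes at large rank. Since a finite core eventually has no node of degree 2, the "hairball" probability of Ref. [4] reaches one at $\lambda_c<1.71$ rather than at 2. We have not found closed forms for $\nu$ or $\lambda_c$. The argument also requires that a node's growth rate be independent of the degrees of its children, so it does not cover isotropic redirection or the second rule of Ref. [3].

---

[1] A.-L. Barabási and R. Albert, Science **286**, 509 (1999).

[2] P. L. Krapivsky and S. Redner, Phys. Rev. E **63**, 066123 (2001).

[3] A. Gabel, P. L. Krapivsky, and S. Redner, *Highly dispersed networks*, arXiv:1307.3768.

[4] A. Gabel, P. L. Krapivsky, and S. Redner, *Highly dispersed networks generated by enhanced redirection*, arXiv:1312.7843.

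[5] P. L. Krapivsky and S. Redner, *Emergent network modularity*, arXiv:1706.01514.

[6] L. Addario-Berry, S. Briend, L. Devroye, S. Donderwinkel, C. Kerriou, and G. Lugosi, *Random friend trees*, arXiv:2403.20185.

[7] T. Bohman, Q. Dubroff, and L. Warnke, *On the random friend tree*, arXiv:2612.37642.

[8] H. Hartle, P. L. Krapivsky, S. Redner, and Y. Zhang, *Anomalous scaling in redirection networks*, arXiv:2604.01540.

[9] A. Rudas, B. Tóth, and B. Valkó, Random Struct. Algorithms **31**, 186 (2007).

[10] E. Nummelin, *General Irreducible Markov Chains and Non-Negative Operators* (Cambridge University Press, 1984); S. Sagitov, *Perron–Frobenius theory for kernels and Crump–Mode–Jagers processes with macro-individuals*, arXiv:1708.02636.

[11] O. Nerman, Z. Wahrsch. Verw. Gebiete **57**, 365 (1981), Section 3 and Theorem 5.4.

[12] P. Jagers and O. Nerman, Adv. Appl. Probab. **16**, 221 (1984).
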